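\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of blow up for the Swift-Hohenberg equation]{A short proof of the finite space blow up for the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary and self-contained proof of the theorem of Ferreira and Moreira dos Santos on the finite space blow up of the solutions of $w''''+kw''+f(w)=0$. The proof does not follow the oscillations of $w$ and needs no upper bound on $f$. It also allows power growth to be replaced by an integral condition of Keller-Osserman type, which is optimal when $f$ is odd.
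\end{abstract}

\maketitle

\section{Introduction}

This note is about the equation
\begin{equation}\label{eq}
w''''(s)+kw''(s)+f(w(s))=0,\quad s\in\R,
\end{equation}
known as the stationary Swift-Hohenberg equation for $k>0$ and as the stationary extended Fisher-Kolmogorov equation for $k<0$. For $k=c^2$ its solutions are the profiles of the waves of speed $c$ of the beam equation $u_{tt}+u_{xxxx}+f(u)=0$. See \cite{PT,GP} for its role in pattern formation and in models of suspension bridges.

Our standing hypothesis is
\begin{equation}\label{mono}
f\in C^1(\R),\quad f(0)=0,\quad f'(t)>f'(0)\geq0\quad\forall\ t\neq0,
\end{equation}
and we write $k_f=2\sqrt{f'(0)}$ and $F(t)=\int_0^tf$. We will also refer to the growth conditions
\begin{align}
&\exists\ p>1,\ \rho>0: && tf(t)\geq\rho|t|^{p+1}\quad\forall\ t\in\R,\label{lower}\\
&\exists\ q\in[1,p),\ \alpha\geq0,\ \beta\geq\rho: && tf(t)\leq\alpha|t|^{q+1}+\beta|t|^{p+1}\quad\forall\ t\in\R.\label{upper}
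\end{align}
The model case is $f(t)=t+t^3$, for which $k_f=2$. Given a solution $w$ of \eqref{eq} defined near $s=0$, we let $(R^-,R^+)$ be its maximal interval of existence and we put
\[
H=w''w'''+kw'w''+f(w)w'.
\]

Gazzola and Pavani \cite{GP} proved blow up with wide oscillations for $k\leq0$ and power-like $f$, and conjectured the same for $k>0$. Their theorem was refined by Gazzola and Karageorgis \cite{GK}. For $k>0$, Radu, Toundykov and Trageser \cite{RTT} obtained blow up under two-sided power bounds on $f$ and a largeness condition on the conserved energy. Ferreira and Moreira dos Santos then treated data of any size.

\begin{theoremA}[{\cite[Theorem 1.1]{FM}}]
Suppose that \eqref{mono}, \eqref{lower} and \eqref{upper} hold, that $f'(0)>0$ and that $0<k\leq k_f$. For a nontrivial solution $w$ of \eqref{eq}, $R^+$ is finite if $H(0)\geq0$, and $R^-$ is finite if $H(0)\leq0$. At the endpoint in question, $\limsup w=+\infty$ and $\liminf w=-\infty$.
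\end{theoremA}

The proof in \cite{FM}, which is the only one we know of, follows $w$ through each oscillation. It shows that $w$ is unbounded, studies the signs of its first five derivatives between consecutive extrema, estimates three kinds of subintervals with the help of \cite[Section 7]{GP}, and proves that the peaks of $F(w)$ eventually double every two extrema.

For $k\leq0$ and solutions on the whole line, Marino and Mosconi avoided this kind of analysis. They combined the test function technique of Bernis (see \cite{B}) with a Liouville theorem for bounded solutions.

\begin{theoremB}[{\cite[Theorem 1.5]{MM}}]
Let $k\leq0$ and let $f\in C^1(\R)$ satisfy $tf(t)\geq0$ for all $t$ and $\liminf_{|t|\to\infty}f(t)/(t|t|^{\eps})>0$ for some $\eps>0$. Then every solution of \eqref{eq} defined on all of $\R$ is constant.
\end{theoremB}

Here we prove Theorem A by pointwise calculus alone, with no description of the oscillations, no test functions and no Liouville theorem. The upper bound \eqref{upper} is not needed, and $k=0$ is included.

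\begin{theorem}\label{main}
Suppose that \eqref{mono} and \eqref{lower} hold and that $0\leq k\leq k_f$. Every nontrivial solution $w$ of \eqref{eq} defined near $s=0$ has the following properties.
\begin{enumerate}[i)]
\item If $H(0)\geq0$, then $R^+<+\infty$ and
\[
\limsup_{s\to R^+}w(s)=+\infty,\qquad\liminf_{s\to R^+}w(s)=-\infty.
\]
\item If $H(0)\leq0$, then $R^->-\infty$ and
\[
\limsup_{s\to R^-}w(s)=+\infty,\qquad\liminf_{s\to R^-}w(s)=-\infty.
\]
\end{enumerate}
\end{theorem}

The proof compares the two functions
\begin{equation}\label{GP}
G=\frac12(w'')^2+\frac k2(w')^2+F(w),\qquad P=(w')^2-ww''.
\end{equation}
They satisfy $P''+kP\geq G$. When $H(0)\geq0$ the function $G$ increases, and this makes $|P|$ much smaller than $G$ once $G$ is large. A small function can have a large second derivative only on a short interval. Hence the intervals on which $G$ doubles are short, and their lengths are summable.

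It is observed in \cite[Section 1.1]{MM} that no optimal integral condition for blow up, like that of Keller and Osserman for second order equations, was known for \eqref{eq}, even when $k=0$. Our proof supplies one for odd nonlinearities satisfying \eqref{mono}.

\begin{theorem}\label{KOthm}
Suppose that \eqref{mono} holds and that $0\leq k\leq k_f$.
\begin{enumerate}[i)]
\item Theorem \ref{main} remains true with \eqref{lower} replaced by
\begin{equation}\label{KO}
\int_{|t|\geq1}\frac{dt}{\big(t^2F(t)\big)^{1/4}}<+\infty.
\end{equation}
\item If $f$ is odd and \eqref{KO} fails, then every solution of \eqref{eq} extends to $\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on the hypotheses are in order.
\begin{enumerate}[\textbullet]
\item The sign condition on $H$ is sharp. If $H<0$ on $[0,R^+)$, then $F(w)\leq G\leq G(0)$ there, because $G'=H$. So $w$ is bounded on $[0,R^+)$, and $R^+=+\infty$ by Lemma \ref{wide}.
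\item The restriction $k\leq k_f$ cannot be removed. For $f(t)=t+t^3$ there are nontrivial periodic solutions whenever $k>2$; see \cite[Theorem 9.2.1]{PT}, and \cite{FM,MM} for other nonlinearities.
\item The function $f(t)=t\log^{\nu}(e+t^2)$, $\nu>0$, satisfies \eqref{mono} with $k_f=2$, but not \eqref{lower}. For $0\leq k\leq2$, Theorem \ref{KOthm} shows that all nontrivial solutions blow up on at least one side if $\nu>4$, and that none does if $\nu\leq4$.
\end{enumerate}
\end{remark}

We close with the origin of the ingredients. The function $G$ and its convexity come from \cite[Chapter 9]{PT} and \cite{FM}, and the argument for its strict monotonicity is that of \cite{FM}. The function $P-\frac k2w^2$, which is convex for $k\leq0$, is a main tool of \cite{GP}. The identity for $P''$ is the pointwise form of multiplying \eqref{eq} by $w$, which is also the starting point of \cite{B} and of the proof of Theorem B. Lemma \ref{wide} is due to Berchio, Ferrero, Gazzola and Karageorgis \cite{BFGK}, and the bound on $w'$ in Step 2 below is a form of Landau's inequality \cite{L}. Both are proved here. The proofs in \cite{GP,FM} also end by summing a geometric series of lengths. What we add is the use of $P''+kP\geq G$ between the levels $G=2^{n-1}$ and $G=2^n$, so that the doubling holds by definition.

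\section{On the auxiliary functions and some preliminary facts}

From now on \eqref{mono} holds, $k\geq0$, and $w$ is a solution of \eqref{eq} on $(R^-,R^+)$. Since $f$ is strictly increasing and $f(0)=0$,
\begin{equation}\label{F}
0<F(t)\leq tf(t)\quad\forall\ t\neq0,\qquad F(t)\to+\infty\quad\text{as }|t|\to\infty.
\end{equation}

\begin{lemma}\label{identities}
The functions in \eqref{GP} satisfy $G'=H$ and
\begin{gather}
G''=\Big(w'''+\frac k2w'\Big)^2+\Big(f'(w)-\frac{k^2}4\Big)(w')^2,\label{convex}\\
P''+kP=(w'')^2+k(w')^2+wf(w)\geq G.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Differentiation gives $G'=H$ and
\[
H'=(w''')^2+kw'w'''+f'(w)(w')^2+w''\big(w''''+kw''+f(w)\big).
\]
The last term vanishes, and completing the square gives \eqref{convex}. Next, $P'=w'w''-ww'''$, so
\[
P''=(w'')^2-ww''''=(w'')^2+kww''+wf(w).
\]
Adding $kP$ gives the equality in \eqref{key}. The inequality follows from \eqref{F}.
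\end{proof}

\begin{lemma}\label{wide}
If $R^+<+\infty$, then $w$ is unbounded both above and below on $[0,R^+)$.
\end{lemma}

\begin{proof}
Let $w_0:\R\to\R$ solve $w_0''''+kw_0''=0$ with the same initial data as $w$. By variation of constants,
\begin{equation}\label{duhamel}
w(s)=w_0(s)-\int_0^sK(s-t)f(w(t))\,dt,
\end{equation}
where $K(t)=k^{-3/2}\big(\sqrt k\,t-\sin(\sqrt k\,t)\big)$ if $k>0$, and $K(t)=t^3/6$ if $k=0$. In both cases $0\leq K(t)\leq t^3/6$ for $t\geq0$.

If $w$ is bounded below on $[0,R^+)$, then so is $f(w)$, and \eqref{duhamel} shows that $w$ is bounded above. In the same way an upper bound gives a lower bound. In either case $f(w)$ is bounded. Differentiating \eqref{duhamel} three times, we see that $w'$, $w''$ and $w'''$ are bounded as well. Then $w$ extends beyond $R^+$, which is impossible.
\end{proof}

\section{Blow up in finite space: Proof of Theorem \ref{main}}\label{sec:main}

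Replacing $w(s)$ by $w(-s)$ preserves \eqref{eq} and changes the sign of $H(0)$, so it is enough to prove i). By Lemma \ref{wide} we only have to show that $R^+$ is finite. Suppose, for a contradiction, that $w$ is nontrivial, $H(0)\geq0$ and $R^+=+\infty$.

For integers $n\geq0$ put
\[
M_n=\max\{|t|:\ F(t)\leq2^n\},\qquad\eps_n=M_n^{1/2}\,2^{-n/4}.
\]
By \eqref{lower} we have $F(t)\geq\rho|t|^{p+1}/(p+1)$, so $M_n=O(2^{n/(p+1)})$. Thus $\eps_n=O(2^{-\gamma n})$ with $\gamma=\frac{p-1}{4(p+1)}>0$, and
\begin{equation}\label{sum}
\sum_{n\geq0}\eps_n<+\infty.
\end{equation}
This is our only use of \eqref{lower}.

\medbreak\noindent\textsc{Step 1: $G$ increases strictly to $+\infty$ on $[0,+\infty)$.}

\noindent By \eqref{mono} and $k\leq k_f$, we have $f'(t)\geq k^2/4$, with strict inequality for $t\neq0$. So $H=G'$ is nondecreasing by \eqref{convex}. If $H(a)=0$ for some $a>0$, then $G''=0$ on $[0,a]$, and \eqref{convex} gives $ww'=0$ there. Hence $w$ is constant on $[0,a]$. The constant is $0$ by \eqref{eq}, and $w\equiv0$ by uniqueness, which is excluded. Thus $G'>0$ on $(0,+\infty)$, and $G\to+\infty$ by convexity.

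For every large $n$ we may therefore define $s_n>0$ by $G(s_n)=2^n$, and $s_n$ increases to $+\infty$. As the three terms of $G$ are nonnegative,
\begin{equation}\label{bounds}
|w|\leq M_n\quad\text{and}\quad|w''|\leq2^{(n+1)/2}\quad\text{on }[0,s_n].
\end{equation}

\medbreak\noindent\textsc{Step 2: For some $C>0$ independent of $n$,}
\begin{equation}\label{small}
|P|\leq C\,2^n\eps_n^2\quad\text{on }[0,s_n].
\end{equation}

\noindent Given $s\in[0,s_n]$, let $\sigma$ be the last zero of $w'$ in $[0,s]$, or $\sigma=0$ if there is none. Since $w$ is monotone on $[\sigma,s]$, we have $\int_\sigma^s|w'|\leq2M_n$. So, by \eqref{bounds},
\[
w'(s)^2=w'(\sigma)^2+2\int_\sigma^sw'w''\leq w'(0)^2+4M_n2^{(n+1)/2}.
\]
Therefore $|P(s)|\leq w'(0)^2+5M_n2^{(n+1)/2}$. This gives \eqref{small}, because $2^n\eps_n^2=M_n2^{n/2}\geq M_0>0$.

\medbreak\noindent\textsc{Step 3: The sequence $(s_n)$ is bounded.}

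\noindent Since $\eps_n\to0$, it follows from \eqref{key} and \eqref{small} that, for large $n$,
\[
P''\geq G-k|P|\geq2^{n-1}-kC\,2^n\eps_n^2\geq2^{n-2}\quad\text{on }[s_{n-1},s_n].
\]
Taylor's formula at the midpoint of this interval and \eqref{small} now give
\[
2^{n-2}\Big(\frac{s_n-s_{n-1}}2\Big)^2\leq P(s_{n-1})-2P\Big(\frac{s_{n-1}+s_n}2\Big)+P(s_n)\leq4C\,2^n\eps_n^2,
\]
that is,
\begin{equation}\label{gap}
s_n-s_{n-1}\leq8\sqrt C\,\eps_n.
\end{equation}
By \eqref{sum}, the sequence $(s_n)$ is bounded. This contradicts $s_n\to+\infty$ and proves Theorem \ref{main}.\qed

\begin{remark}
The proof also bounds the blow up rate. In case i), $G$ increases strictly on $[0,R^+)$ and is unbounded by Lemma \ref{wide}. So the points $s_n$ are still defined, they tend to $R^+$, and \eqref{gap} holds. For large $n$ and $s\in[s_{n-1},s_n]$ we get $R^+-s=O(2^{-\gamma n})$ and $|w(s)|=O(2^{n/(p+1)})$. Hence
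\[
|w(s)|=O\big((R^+-s)^{-4/(p-1)}\big)\quad\text{as }s\to R^+.
\]
\end{remark}

\section{Nonlinearities below power growth: The proof of Theorem \ref{KOthm}}

This section is not needed for Theorem \ref{main}. Part i) only asks us to check \eqref{sum}. Part ii) is a comparison with the increasing solutions of $y''''=f(y)$, for which integral conditions of this kind are classical; see \cite{KK}.

\medbreak\noindent\textsc{Proof of} i).
The set $\{F\leq2^n\}$ is a compact interval that contains $0$ and has $M_n$ or $-M_n$ as an endpoint. Hence
\[
M_n^{1/2}\leq1+\frac12\int_{\{|t|\geq1,\ F(t)\leq2^n\}}|t|^{-1/2}\,dt.
\]
Put $c=\sum_{n\geq0}2^{-n/4}$. For fixed $t\neq0$, the sum of $2^{-n/4}$ over those $n\geq0$ with $2^n\geq F(t)$ is at most $cF(t)^{-1/4}$. Multiplying the last display by $2^{-n/4}$ and summing, we obtain
\[
\sum_{n\geq0}\eps_n\leq c+\frac c2\int_{|t|\geq1}\frac{dt}{\big(t^2F(t)\big)^{1/4}}.
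\]
So \eqref{KO} implies \eqref{sum}, and Steps 1--3 of Section \ref{sec:main} apply unchanged.\qed

\medbreak\noindent\textsc{Proof of} ii).
By reflection it suffices to rule out $R^+<+\infty$. Suppose that $R^+$ is finite. With $w_0$ as in \eqref{duhamel}, set $A=1+\max_{[0,R^+]}|w_0|$ and
\[
y(s)=A+\frac16\int_0^s(s-t)^3f(|w(t)|)\,dt,\qquad0\leq s<R^+.
\]
The function $y$ is nondecreasing. Since $f$ is odd, \eqref{duhamel} gives $|w|\leq y$, so $f(|w(t)|)\leq f(y(s))$ for $0\leq t\leq s$. For any $h>0$, we treat $s-t<h$ and $s-t\geq h$ separately and find
\[
y'(s)=\frac12\int_0^s(s-t)^2f(|w(t)|)\,dt\leq\frac{h^3}6f(y(s))+\frac3h\,y(s).
\]
Choose $h=(y/f(y))^{1/4}$. Since $yf(y)\leq F(2y)$, we get
\[
y'\leq4\big(y^3f(y)\big)^{1/4}\leq4\big(y^2F(2y)\big)^{1/4},
\]
and therefore
\[
\int_A^{y(s)}\frac{dt}{\big(t^2F(2t)\big)^{1/4}}\leq4R^+\quad\forall\ s\in[0,R^+).
\]
As $F$ is even and \eqref{KO} fails, the same integral over $(A,+\infty)$ diverges. So $y$, and with it $w$, is bounded on $[0,R^+)$. This contradicts Lemma \ref{wide}.\qed

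\end{document}
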